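\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Multi-reference alignment of smooth curves:\\ minimax rates and two critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a periodic function from $n$ copies that are translated uniformly at random and observed in white noise of level $\sigma$. The Fourier coefficients of the function have modulus of order $k^{-\beta}$. The minimax risk was known for $\beta<1/2$, a range which only allows band-limited signals.

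We determine it up to constants for every $\beta>1/2$, every bandwidth, every $n$ and every $\sigma$ bounded away from zero. For infinite bandwidth the quadratic risk is $(\sigma^6/n)^{(2\beta-1)/\kappa}$, where $\kappa=4\beta$ if $\beta<1$, $\kappa=6\beta-2$ if $1<\beta<3/2$ and $\kappa=4\beta+1$ if $\beta>3/2$. We also find the exact logarithmic corrections at $\beta=1$ and $\beta=3/2$. Away from these two values the rate is attained in polynomial time.
\end{abstract}

\section{Introduction}

This work deals with multi-reference alignment (MRA), in which a shape must be recovered from noisy copies whose positions are unknown and uniformly distributed. The model is the standard simplified form of the reconstruction problem of cryo-electron microscopy, and it also appears in image registration and signal processing (see \cite{BBMZS,PWBRS} for references).

In fixed dimension, the quadratic risk for a generic signal in high noise is of order $\sigma^6/n$ \cite{PWBRS,BNR}, and it is reached by inverting the bispectrum \cite{BBMZS}. The role of the dimension was studied in \cite{RBO} for a discrete signal with a flat spectrum. The closest work to ours is that of Dou, Fan and Zhou \cite{DFZ}. For signals with $K$ frequencies of size $k^{-\beta}$, $0\le\beta<1/2$, they prove that the minimax risk in high noise is $K^{4\beta}\sigma^6/n$ as soon as $n\gtrsim\sigma^6K^{6\beta}\log K$.

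In that range the energy of the signal diverges with $K$, so the result covers no fixed function of infinite bandwidth. To our knowledge the case $\beta>1/2$, which contains all the power laws of square integrable functions, has remained open. The general bound of \cite[Section 4]{DFZ} gives $K^{6\beta-1}\sigma^6/n$ there, under the same condition on $n$. For $K=\infty$, truncation turns it into $(\sigma^6/n)^{(2\beta-1)/(6\beta)}$ up to a logarithm. Other results on functions rely on a non-uniform law of the shifts \cite{BG10,BoG}, or concern compactly supported signals in different observation models \cite{ALSS,LSSY}. We settle the case $\beta>1/2$ for fixed or large noise. The exponents above turn out to be suboptimal for every such $\beta$.

Our setting is close to that of the work of Bontemps and Gadat \cite{BoG} on the Shape Invariant Model. They fix the first harmonic to be positive and identify the other unknowns from it in a chain. Their lower bound uses shapes that differ only by a high-frequency phase, and compares the resulting Gaussian mixtures through trigonometric moments. Their chain goes through the Fourier coefficients of the law of the shifts, which vanish in MRA. In our estimators the low frequencies of the shape itself play a similar role, and we measure how the phase errors travel across frequencies. For the lower bound we rotate many high-frequency phases at once.

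We borrow three ideas. Synchronising blocks of growing size comes from \cite{AMMSS} and goes back to Dyson's hierarchical model \cite{Dy}. A slowly varying rotation of the phases is the spin-wave argument of Mermin and Wagner \cite{MW}, also used in \cite{AMMSS}. The moment expansion of the $\chi^2$ divergence is that of \cite{BNR}.

Section \ref{sec:model} describes the model and states the results. Section \ref{sec:red} reduces the upper bound to a Gaussian observation of the bispectrum, and Section \ref{sec:phases} builds the estimators. The lower bound is proved in Section \ref{sec:lower}. A last section lists the cases that we leave open.

\section{Model, notations and main results}\label{sec:model}

\subsection{Statistical settings}

\paragraph{Shifted curves}
Let $f$ be a real $1$-periodic function with mean zero. We observe
$$
dY_i(x)=f(x-\tau_i)\,dx+\sigma\,dW_i(x),\qquad x\in[0,1],\quad i=1,\dots,n,
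$$
where the $\tau_i$ are uniform on $[0,1]$, the $W_i$ are Brownian motions, and all are independent. The level $\sigma$ is known. If $\theta=(\theta_k)_{k\ge1}$ are the Fourier coefficients of $f$, one curve is equivalent to the sequence
\begin{equation}\label{eq:model}
y_k=(\theta\bullet\tau)_k+\sigma\varepsilon_k,\qquad (\theta\bullet\tau)_k:=\theta_ke^{-2\pi\ii k\tau},\qquad k\ge1.
\end{equation}
The $\varepsilon_k$ are independent standard complex Gaussian variables, with $\EE|\varepsilon_k|^2=1$. We denote by $\PP_\theta$ the law of this sequence and set $r_k:=|\theta_k|$.

\paragraph{Class of signals and loss}
Fix $0<a_-\le a_+$. For $K\in\{2,3,\dots,\infty\}$ we consider the class of \cite{DFZ},
$$
\cF_{\beta,K}:=\big\{\theta:\ a_-k^{-\beta}\le r_k\le a_+k^{-\beta}\text{ for }k\le K,\quad \theta_k=0\text{ for }k>K\big\}.
$$
The shape is identifiable only up to a shift, so we define
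$$
d(\theta,\theta'):=\min_\tau\|\theta-\theta'\bullet\tau\|,\qquad
\cR_n:=\inf_{\hat\theta}\sup_{\theta\in\cF_{\beta,K}}\EE\, d(\hat\theta,\theta)^2 .
$$

\paragraph{Notations}
Throughout, $\beta>1/2$ and $\sigma\ge\sigma_0$, where $\sigma_0>0$ is arbitrary. In particular $\|\theta\|\lesssim1\lesssim\sigma$. The constants $c,C$ and those in $\lesssim$ and $\asymp$ depend only on $(\beta,a_-,a_+,\sigma_0)$. An integer is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. We write $\sgn z=z/|z|$, with $\sgn0=1$, and often use
\begin{equation}\label{eq:sgn}
|\sgn z-\sgn z'|\le 2|z-z'|/|z'|.
\end{equation}

\subsection{Main results}

The rates are expressed through the increasing function
\begin{equation}\label{eq:V}
V(k):=\frac{\sigma^6}{n}\,k^{4\beta}D(k),\qquad
D(k):=\begin{cases}
1&\text{if }1/2<\beta<1,\\
\log(2k)&\text{if }\beta=1,\\
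k^{2\beta-2}&\text{if }1<\beta<3/2,\\
k/\log(2k)&\text{if }\beta=3/2,\\
k&\text{if }\beta>3/2.
\end{cases}
\end{equation}

\begin{theo}\label{theo:main}
Let $\beta>1/2$. For all $n\ge1$, $\sigma\ge\sigma_0$ and $2\le K\le\infty$,
$$
\cR_n\asymp\sum_{k\le K}k^{-2\beta}\min\{1,V(k)\}.
$$
\end{theo}

Let $\bar K$ be the largest $k\in[2,K]$ such that $V(k)\le1$, and let $\bar K=2$ if there is none. The sequence $k^{-2\beta}V(k)$ is increasing and $V(2k)\lesssim V(k)$. Hence the sum in the theorem is of the order of
\begin{equation}\label{eq:rate}
\bar K^{1-2\beta}\min\{1,V(\bar K)\}.
\end{equation}
Evaluating this quantity gives the two main special cases.

\begin{theo}\label{theo:cases}
Put $\epsilon:=\sigma^6/n$.

i) If $K$ is finite and $V(K)\le1$, then $\cR_n\asymp\epsilon K^{2\beta+1}D(K)$.

ii) If $K=\infty$ and $\epsilon\le1/2$, then
$$
\cR_n\asymp\begin{cases}
\epsilon^{(2\beta-1)/(4\beta)}&\text{if }1/2<\beta<1,\\
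\big(\epsilon\log(1/\epsilon)\big)^{1/4}&\text{if }\beta=1,\\
\epsilon^{(2\beta-1)/(6\beta-2)}&\text{if }1<\beta<3/2,\\
\big(\epsilon/\log(1/\epsilon)\big)^{2/7}&\text{if }\beta=3/2,\\
\epsilon^{(2\beta-1)/(4\beta+1)}&\text{if }\beta>3/2.
\end{cases}
$$
\end{theo}

\begin{theo}\label{theo:poly}
If $\beta\notin\{1,3/2\}$, the rate of Theorem \ref{theo:main} is attained by an estimator computed in $O(n\bar K^2)$ operations from the first $\bar K$ Fourier coefficients of the curves.
\end{theo}

These results call for some comments.
\begin{itemize}
\item With known shifts, the exponent in ii) would be $(2\beta-1)/(2\beta)$, which tends to $1$ for smooth signals. With unknown shifts it stays below $1/2$, however large $\beta$ is.
\item The upper bounds hold for any shifts that are independent of the noise, whatever their law. The lower bound holds even if the moduli $r_k$ are known.
\item One may read $V(k)$ as the variance of the $k$-th phase. The harmonic $l$ couples the phases of the frequencies $j$ and $j+l$ with a strength $l^{-2\beta}$. The phases thus form a one-dimensional network with long-range links, and $D(k)$ is its effective resistance across $k$ sites. The network becomes recurrent at $\beta=1$, and nearest neighbours dominate beyond $\beta=3/2$.
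\end{itemize}

\section{Reduction to a Gaussian observation of the bispectrum}\label{sec:red}

In this section and the next one, $K$ denotes a finite number of retained frequencies. From one curve we form the vector $X$ with coordinates
$$
X_{m,j}:=y_m\bar y_j\bar y_{m-j}\quad(1\le j<m\le K),\qquad X_m:=|y_m|^2-\sigma^2\quad(1\le m\le K).
$$

\begin{lemma}\label{lem:cov}
The law of $X$ does not depend on the shift. We have $\EE X_{m,j}=B_{m,j}:=\theta_m\bar\theta_j\bar\theta_{m-j}$ and $\EE X_m=r_m^2$. For every complex array $a$, $\EE|\langle a,X\rangle|^2\lesssim\sigma^6\|a\|^2$.
\end{lemma}

\begin{proof}
Both $X$ and the law of the noise are invariant under shifts, so we may take $\tau=0$. Expand $\sum a_{m,j}X_{m,j}$ into eight sums, according to which of the three factors are noise terms. Consider a sum with $p$ noise factors, and view $a$ as a tensor indexed by $(m,j,m-j)$. By the Cauchy--Schwarz inequality, contracting it with $\theta$ in the other $3-p$ positions gives a tensor of norm at most $\|\theta\|^{3-p}\|a\|$.

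Since $m\notin\{j,m-j\}$, no monomial contains both $\varepsilon_k$ and $\bar\varepsilon_k$. Distinct monomials of this kind are orthogonal, and they are centred if $p\ge1$. Each occurs at most twice and has second moment at most $2$. The sum therefore has second moment $\lesssim\sigma^{2p}\|\theta\|^{6-2p}\|a\|^2\lesssim\sigma^6\|a\|^2$. Finally, the $X_m$ are independent with variances $\lesssim\sigma^4$, and $\sum r_m^4\lesssim1$.
\end{proof}

The empirical means of these coordinates are neither Gaussian nor independent. For a quadratic loss, the next lemma lets us proceed as if they were. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:transfer}
Let $v,\eta>0$, $s^2=2v/n$, and let $F:\R^p\to\C^K$ be bounded and measurable. There is an estimator $T$ with the following property. If $X^1,\dots,X^n\in\R^p$ are i.i.d.\ with mean $b$ and $\EE\langle a,X^1\rangle^2\le v\|a\|^2$ for all $a$, then for all $t\in\C^K$,
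$$
\EE\|T(X^1,\dots,X^n)-t\|^2\le2\,\EE\|F(b+sZ)-t\|^2+\frac{2\|t\|^2}{n}+\eta,\qquad Z\sim\mathcal N(0,I_p).
$$
\end{lemma}

It is thus enough to build a bounded estimator from the observations
\begin{equation}\label{eq:gauss}
\hat B_{m,j}=B_{m,j}+\sqrt2\,s\,G_{m,j},\qquad \hat P_m=r_m^2+sG_m,\qquad s^2\asymp\sigma^6/n,
\end{equation}
where the $G_{m,j}$ are standard complex Gaussian, the $G_m$ are standard real Gaussian, and all are independent.

\section{Recovery of the phases}\label{sec:phases}

Neither the loss nor the $B_{m,j}$ change when $\theta$ is shifted. As in \cite{BoG}, we therefore assume that $\theta_1>0$. We write $\omega_m:=\sgn\theta_m$.

\begin{proposition}\label{prop:upper}
If $V(K)\le1$, there is a bounded estimator $\tilde\theta$ in the model \eqref{eq:gauss} such that $\sum_{m\le K}\EE|\tilde\theta_m-\theta_m|^2\lesssim K^{1-2\beta}V(K)$.
\end{proposition}

Let $\hat r_m^2$ be the projection of $\hat P_m$ on $[a_-^2m^{-2\beta},a_+^2m^{-2\beta}]$. Then
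\begin{equation}\label{eq:moduli}
\EE|\hat r_m/r_m-1|^2\lesssim s^2m^{4\beta}\lesssim V(m).
\end{equation}
Our estimators have the form $\tilde\theta_m=\hat r_mu_m$ with $|u_m|=1$. Their relative errors $e_m:=|\tilde\theta_m-\theta_m|/r_m$ satisfy
\begin{equation}\label{eq:em}
\tfrac12|u_m-\omega_m|\le e_m\le|u_m-\omega_m|+|\hat r_m/r_m-1|.
\end{equation}

\subsection{Chaining from the first harmonic: the case $\beta\ge3/2$}\label{sec:march}

\begin{proof}[Proof of Proposition \ref{prop:upper} for $\beta\ge3/2$]
By \eqref{eq:moduli} and \eqref{eq:em}, it suffices to estimate each $\omega_m$ with a quadratic error $\lesssim V(m)$. The angles $\psi_{m,j}:=\Arg(\hat B_{m,j}/B_{m,j})$ are independent and symmetric. Since $|\Arg(1+z)|\le\pi|z|$,
\begin{equation}\label{eq:psi}
\|\psi_{j+l,j}\|_{10}\lesssim s\,(j+l)^{2\beta}l^{\beta}.
\end{equation}

\paragraph{Point 1: Frequency marching}
Following \cite{BBMZS}, define
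\begin{equation}\label{eq:march}
u_m:=\prod_{j<m}\sgn\hat B_{j+1,j}=\omega_me^{\ii S_m},\qquad S_m:=\sum_{j<m}\psi_{j+1,j}.
\end{equation}
Then $\EE|u_m-\omega_m|^2\le\EE S_m^2\lesssim s^2m^{4\beta+1}$. This proves the case $\beta>3/2$.

\paragraph{Point 2: The critical value $\beta=3/2$}
We gain a logarithm by averaging over the step length. Fix $m\ge2$, and set $q:=\lfloor m^{1/8}\rfloor$ and $\Lambda:=\sum_{l\le q}1/l\asymp\log(2m)$. For $l\le q$ and $j\le m-l$, let $Q_{j,l}:=\Arg(\hat B_{j+l,j}\bar u_{j+l}u_ju_l)$. We replace $u_m$ by
$$
u_m^*:=u_m\exp\Big(\frac{\ii}{\Lambda}\sum_{l\le q}\frac1{l^2}\sum_{j\le m-l}Q_{j,l}\Big).
$$
Modulo $2\pi$ we have $Q_{j,l}=\psi_{j+l,j}-(S_{j+l}-S_j)+S_l$. The equality is exact on the event $\Omega$ where $|\psi_{j+l,j}|\le1/q$ for all these pairs, because the right side is then at most $2$ in absolute value. By \eqref{eq:psi} and Markov's inequality,
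$$
\PP(\Omega^c)\lesssim mq\,(q^5s^2m^6)^5\lesssim m^{9/8}\big(V(m)m^{-1/4}\big)^5\lesssim V(m).
$$
On $\Omega$, telescoping gives
$$
S_m+\frac1l\sum_{j\le m-l}Q_{j,l}=\frac1l\sum_{j\le m-l}\psi_{j+l,j}+\Big[\frac1l\sum_{m-l<i\le m}(S_m-S_i)+\frac1l\sum_{i\le l}S_i+\frac{m-l}{l}S_l\Big].
$$
The phase error of $u_m^*$ is the average of these expressions with the weights $1/(l\Lambda)$. Each bracket has second moment $\lesssim s^2(qm^6+m^2q^7)\lesssim V(m)$. By independence, the average of the first terms has second moment
$$
\lesssim\sum_{l\le q}\frac{m\cdot s^2m^6l^3}{\Lambda^2l^4}=\frac{s^2m^7}{\Lambda}\lesssim V(m).
$$
Hence $\EE|u_m^*-\omega_m|^2\lesssim V(m)$.
\end{proof}

\subsection{Merging blocks of frequencies: the case $\beta<3/2$}\label{sec:merge}

Long steps are now needed, and the corresponding entries $\hat B_{m,j}$ may be far too noisy to be used one at a time. We estimate blocks of frequencies up to a common rotation, and use all the entries between two blocks to find their relative rotation.

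\paragraph{Construction}
Let $M\ge6$ be an integer, to be chosen later. We proceed by induction on $K$. If $K<M$ we use \eqref{eq:march}. Otherwise, let $H$ be the largest dyadic integer not exceeding $K/M$, and let $k\in[2H,3H)$ be congruent to $K$ modulo $H$. Thus $K/M<k<3K/M$. The estimator for bandwidth $k$ uses only entries with $m\le k$. We keep its output $\tilde\theta_l=\hat r_lu_l$ for $l\le k$.

Cut $(k-H,K]$ into the intervals $I_i:=(k+(i-2)H,\,k+(i-1)H]$, $i\ge1$. Halve each $I_i$ with $i\ge2$ repeatedly, down to singletons. All these intervals, including $I_1$, are called \emph{blocks}. Each block $I$ receives a vector $u^I$ with entries of modulus one. We take $u^I=1$ for a singleton of these subdivisions, and $u^{I_1}=(u_l)_{l\in I_1}$.

For two adjacent blocks $I<I'$ of the same length $h$, define the \emph{comparison}
$$
T(I,I'):=\sum_{j\in I,\ m\in I'}\overline{u^{I'}_m}\;u^I_j\;\hat B_{m,j}\Big/\overline{\tilde\theta_{m-j}}.
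$$
This makes sense because $m-j<2H\le k$. If $I$ and $I'$ are the halves of a block $J$, we set $u^J:=(u^I,\ \sgn T(I,I')\,u^{I'})$. At the end we put $\zeta_i:=\sgn T(I_i,I_{i+1})$, and $u:=\zeta_1\cdots\zeta_{i-1}u^{I_i}$ on $I_i$. No entry $\hat B_{m,j}$ is used twice.

The cost of one merge is controlled by an elementary inequality.

\begin{lemma}\label{lem:merge}
Let $A,A',T\in\C$, $p:=|A||A'|$ and $e:=|T-A'\bar A|$. Then
$$
|A|+|A'|-\big|A+\overline{\sgn T}\,A'\big|\le2\min\{e^{1/2},\ e^2p^{-3/2}\}.
$$
\end{lemma}

\begin{proof}
We may assume $p>0$. Let $t:=|\sgn T-\sgn(A'\bar A)|$, so that $t\le2\min\{1,e/p\}$. We have $(|A|+|A'|)^2-|A+\overline{\sgn T}A'|^2=pt^2$ and $|A|+|A'|\ge2\sqrt p$. The left side of the lemma is therefore at most $2\sqrt p\min\{1,e/p\}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper} for $\beta<3/2$]
In Points 1 to 3 the constants do not depend on $M$. For the estimator of bandwidth $K$ and dyadic $h\le K$, put
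$$
w_K(h):=\frac1h\sum_{l\le\min(2h,K)}\EE e_l^2,\qquad W(K):=\Big(\sum_{h\le K\text{ dyadic}}w_K(h)^{1/4}\Big)^4 .
$$
We will show that $W(K)\lesssim V(K)$. Let $K\ge M$ and $U:=W(k)+V(K)$. For a block $I$, define
$$
R_I:=\sum_{j\in I}r_j,\qquad A_I:=\sum_{j\in I}\theta_j\overline{u^I_j},\qquad \Delta_I:=1-|A_I|/R_I\in[0,1].
$$
We call $I$ \emph{coherent} if $\Delta_I\le1/2$.

\paragraph{Point 1: Error of one comparison}
Let $\xi:=|T(I,I')-A_{I'}\bar A_I|/(R_IR_{I'})$ for a comparison of blocks of length $h$. If we replace $\hat B$ by $B$ and $\tilde\theta$ by $\theta$ in $T(I,I')$, we obtain exactly $A_{I'}\bar A_I$. There are thus two errors.

The first comes from $|\theta_l/\tilde\theta_l-1|\lesssim e_l$. All frequencies of a block exceed $H$, so their moduli are comparable. Each value of $m-j$ occurs at most $h$ times. This error is therefore $\lesssim R_IR_{I'}h^{-1}\sum_{l<2h}e_l$.

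The second comes from the $G_{m,j}$. Order the comparisons by increasing $h$. Given the past, this error is a centred complex Gaussian variable of variance $\lesssim s^2h^{2+2\beta}$. As $R_IR_{I'}\gtrsim h^2K^{-2\beta}$, we get
\begin{equation}\label{eq:xi}
\xi^2\lesssim E_h+\delta_h|G|^2,\qquad E_h:=\frac1h\sum_{l\le2h}e_l^2,\qquad \delta_h:=s^2K^{4\beta}h^{2\beta-2}\lesssim V(K).
\end{equation}
Here $\EE E_h=w_k(h)$. The variables $G$ of the different comparisons are independent standard complex Gaussians, since each has this law given the past.

\paragraph{Point 2: Coherence of the blocks}
We claim that
\begin{equation}\label{eq:coh}
\EE\Delta_{I_i}\lesssim U\qquad(i\ge2).
\end{equation}
If $J$ has halves $I$ and $I'$, then $A_J=A_I+\overline{\sgn T(I,I')}A_{I'}$. Write $\xi_J$ for the error of this comparison, and $\iota_J:=(|A_I|+|A_{I'}|-|A_J|)/R_J\ge0$. Lemma \ref{lem:merge} and the bound $2\sqrt{R_IR_{I'}}\le R_J$ give
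\begin{equation}\label{eq:iota}
\iota_J\le\xi_J^{1/2}\quad\text{always},\qquad \iota_J\le8\xi_J^2\quad\text{if both halves are coherent}.
\end{equation}
Singletons have $\Delta_I=0$. Hence, for every block $I\subset(k,K]$,
\begin{equation}\label{eq:tree}
\Delta_I=\sum_{J\subset I,\ |J|\ge2}\frac{R_J}{R_I}\,\iota_J ,
\end{equation}
and the weights of the blocks $J$ of any given length sum to one.

Suppose first that $\beta\ne1$. Let $x_h$ be the largest $\|\xi_J\|_2$ over $|J|=2h$, and let $S:=\sum_hx_h^{1/2}$. The $\delta_h$ form a geometric sequence of ratio different from one, so \eqref{eq:xi} gives $S^4\lesssim U$. By \eqref{eq:tree} and the first bound of \eqref{eq:iota}, $\|\Delta_I\|_4\le S$. A given block thus fails to be coherent with probability at most $16S^4$. By both bounds of \eqref{eq:iota} and H\"older's inequality,
$$
\EE\iota_J\le8x_h^2+x_h^{1/2}(32S^4)^{3/4}\qquad(|J|=2h).
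$$
Summing over $h$ yields $\EE\Delta_I\lesssim S^4$, which proves \eqref{eq:coh}.

Suppose now that $\beta=1$, so that $\delta_h=\delta:=s^2K^4$ and $V(K)\asymp\delta\log(2K)$. Put
$$
\Gamma_I:=8\sum_{J\subset I,\ |J|\ge2}\frac{R_J}{R_I}\xi_J^2\lesssim\sum_hE_h+\delta N_I,\qquad N_I:=\sum_{J\subset I,\ |J|\ge2}\frac{R_J}{R_I}|G_J|^2 .
$$
If $\Gamma_I\le1/2$ for all $I$, an induction on the length shows that every block in $(k,K]$ is coherent and satisfies $\Delta_I\le\Gamma_I$. Moreover $\EE\Gamma_I\lesssim U$. The weights in $N_I$ are at most one and sum to at most $\log_2K$, so $\EE e^{N_I/2}\le e^{\log_2K}\le K^2$. There are at most $K$ blocks of length at least two. Markov's inequality gives
$$
\PP\big(\max_I\Gamma_I>1/2\big)\lesssim W(k)+K^3e^{-c/\delta}.
$$
If $\delta\log(2K)\le c/6$, the last term is at most $e^{-c/(2\delta)}\lesssim\delta$, and \eqref{eq:coh} follows. Otherwise $V(K)\gtrsim1$ and \eqref{eq:coh} is trivial.

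\paragraph{Point 3: Chaining the largest blocks}
For any vector $u$ with entries of modulus one and any block $I$,
\begin{equation}\label{eq:id}
\sum_{j\in I}r_j|u_j-\omega_j|^2=2\Big(R_I-\operatorname{Re}\sum_{j\in I}\theta_j\bar u_j\Big).
\end{equation}
Write $\alpha_i:=\sgn A_{I_i}$. We have $H^{-1}\sum_{l\le k}\EE e_l^2=2w_k(2H)\le2W(k)$. With \eqref{eq:id} and \eqref{eq:sgn}, this gives $\EE\Delta_{I_1}\lesssim U$ and $\EE|\alpha_1-1|^2\lesssim U$.

Let $t_i:=|\zeta_i-\alpha_{i+1}\bar\alpha_i|\le2$. If $I_i$ and $I_{i+1}$ are coherent, \eqref{eq:sgn} gives $t_i\le8\xi$, where $\xi$ is the error of their comparison. They both are, except with probability at most $2\EE(\Delta_{I_i}+\Delta_{I_{i+1}})$. Hence $\EE t_i^2\lesssim U$.

For the final vector $u$, the sum $\sum_{j\in I_i}\theta_j\bar u_j$ equals $|A_{I_i}|\alpha_i'$, where $\alpha_i':=\bar\zeta_1\cdots\bar\zeta_{i-1}\alpha_i$. We have $|\alpha_i'-1|\le|\alpha_1-1|+t_1+\dots+t_{i-1}$. By \eqref{eq:id},
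$$
\frac1{R_{I_i}}\sum_{j\in I_i}r_j|u_j-\omega_j|^2\le2\Delta_{I_i}+|\alpha_i'-1|^2 .
$$
Adding the error \eqref{eq:moduli} on the moduli, we obtain
\begin{equation}\label{eq:block}
\frac1H\sum_{j\in I_i}\EE e_j^2\lesssim i^2U .
\end{equation}

\paragraph{Point 4: Induction}
For $h\le H$ we have $w_K(h)=w_k(h)$. For $h>H$, only the blocks $I_i$ with $i<2h/H$ meet $[1,2h]$, so \eqref{eq:block} gives $w_K(h)\lesssim(h/H)^2U$. We sum the fourth roots and use $K/H<2M$:
\begin{equation}\label{eq:rec}
W(K)\le C_1M^2\big(W(k)+V(K)\big),
\end{equation}
where $C_1$ does not depend on $M$. Since $D$ is nondecreasing, $V(k)\le(3/M)^{4\beta}V(K)$. Because $4\beta>2$, we can now fix $M$ such that $C_1M^2(3/M)^{4\beta}\le1/2$. For $K<M$, \eqref{eq:march} gives $W(K)\lesssim V(K)$. By induction, \eqref{eq:rec} extends this bound to every $K$.

It follows that $\sum_{k<m\le K}r_m^2\,\EE e_m^2\lesssim K^{-2\beta}\cdot KW(K)\lesssim K^{1-2\beta}V(K)$. These terms decrease geometrically along the successive bandwidths of the induction, and their sum gives the result.
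\end{proof}

\subsection{Upper bounds in the original model}

\begin{proof}[Proof of the upper bound in Theorem \ref{theo:main}]
If $V(2)>1$, the estimator $0$ has risk $\lesssim1$, which is enough. Otherwise apply Proposition \ref{prop:upper} to the first $\bar K$ frequencies, and transfer the estimator by Lemmas \ref{lem:cov} and \ref{lem:transfer} with $\eta=\sigma^6/n$. The error on these frequencies is $\lesssim\bar K^{1-2\beta}V(\bar K)$. Estimate the other coefficients by $0$. If $\bar K<K$ this costs $\lesssim\bar K^{1-2\beta}$, and in that case $V(\bar K)\gtrsim V(\bar K+1)>1$. We obtain \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:poly}]
We run the same constructions on empirical means of $X$. We retain $K$ frequencies, where $K\le\bar K$ is the largest integer such that $V(K)\le c_0$, for a small constant $c_0$. This changes \eqref{eq:rate} only by a constant, and if $V(2)>c_0$ the estimator $0$ suffices. Half of the sample gives the moduli, for which \eqref{eq:moduli} holds by Lemma \ref{lem:cov}.

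\paragraph{Point 1: $\beta>3/2$}
Use \eqref{eq:march} and let $z_j:=\hat B_{j+1,j}/B_{j+1,j}-1$. Lemma \ref{lem:cov} gives $\|\sum_{j<m}z_j\|_2^2\lesssim V(m)$. Since $\EE|X_{j+1,j}|^4\lesssim\sigma^{12}$, we also have $\|z_j\|_4^2\lesssim V(m)/m$ for $j<m$. The inequality $|\Arg(1+z)-\operatorname{Im}z|\lesssim|z|^2$ then yields $\|S_m\|_2\lesssim V(m)^{1/2}+V(m)\lesssim V(m)^{1/2}$.

\paragraph{Point 2: $\beta<3/2$ and $\beta\ne1$}
In this case Section \ref{sec:merge} uses only the expectation of \eqref{eq:xi}. Lemma \ref{lem:cov} supplies it if each level uses fresh curves.

Consider a bandwidth $K'$ of the induction, with its numbers $\delta_h$, and let $\delta_*:=\max_{h\le H}\delta_h$. Give the comparisons of length $h$ their own fraction $c\,(K'/K)^{2\beta-1}(\delta_h/\delta_*)^{1/2}$ of the sample. Give the initial step, where $K'<M$, the fraction $c\,(K'/K)^{2\beta-1}$, and bound its error by the triangle inequality. For $c$ small these fractions sum to at most $1/2$. Each is at least $cK^{-4\beta}$, so rounding is harmless when $c_0$ is small.

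Up to a constant, $\delta_h$ is replaced by $(K/K')^{2\beta-1}(\delta_h\delta_*)^{1/2}$, which is still geometric in $h$. Accordingly $V(K')$ is replaced by $(K/K')^{2\beta-1}V(K')$. This quantity grows at least like $K'^{\,2\beta+1}$ and equals $V(K)$ at $K'=K$. Since $2\beta+1>2$, Point 4 of Section \ref{sec:merge} goes through and gives the same bound.

In both cases the cost is dominated by the computation of the $O(K^2)$ empirical means.
\end{proof}

\section{Lower bound}\label{sec:lower}

Fix a finite $k\in[2,K]$ and the window $\mathcal W:=(\lceil k/2\rceil,k]$. For a real sequence $\phi$ supported in $\mathcal W$, define $\theta^\phi\in\cF_{\beta,K}$ by $\theta^\phi_m:=r_me^{\ii\phi_m}$, where $r_m:=a_-m^{-\beta}$ for $m\le K$ and $r_m:=0$ for $m>K$.

\subsection{Link with a long-range energy}

For a finitely supported sequence $g$ on $\Z$, let
$$
\cE(g):=\sum_{l\ge1}l^{-2\beta}\sum_{j\in\Z}(g_{j+l}-g_j)^2 .
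$$
The next lemma shows that this energy controls the contribution of the moments of all orders.

\begin{lemma}\label{lem:KL}
If $\phi$ and $g$ are supported in $\mathcal W$, then $d_{KL}(\PP_{\theta^\phi},\PP_{\theta^{\phi+g}})\lesssim\sigma^{-6}k^{-4\beta}\cE(g)$.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be the densities of the two laws with respect to the law $\PP_0$ of the noise. The mean of $\theta\bullet\tau$ is zero, so Jensen's inequality gives $\ell'\ge e^{-\|\theta\|^2/\sigma^2}\gtrsim1$. Bounding $d_{KL}$ by the $\chi^2$ divergence, it remains to control $\EE_0(\ell-\ell')^2$.

Let $\tilde g$ be the odd extension of $g$, and set $r_{-m}:=r_m$ and $r_0:=0$. A Gaussian integration gives
$$
\EE_0[\ell\ell']=\int_0^1\exp\Big(\sigma^{-2}\sum_{m\in\Z}r_m^2e^{\ii(\tilde g_m+2\pi m\tau)}\Big)d\tau .
$$
The same formula with $g=0$ gives both $\EE_0\ell^2$ and $\EE_0\ell'^2$. We expand the exponential and use $2(1-\cos x)\le x^2$:
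$$
\EE_0(\ell-\ell')^2\le\sum_{p\ge3}\frac{\Sigma_p}{\sigma^{2p}p!},\qquad
\Sigma_p:=\sum_{m_1+\dots+m_p=0}\ \prod_{i=1}^pr_{m_i}^2\,\Big(\sum_{i=1}^p\tilde g_{m_i}\Big)^2 .
$$
The terms $p\le2$ vanish because $\tilde g$ is odd.

At the cost of a factor $p^2$, we keep only the terms where $|m_1|\ge|m_2|\ge|m_i|$ for $i\ge3$. A nonzero term then has $|m_1|>k/2$ and $|m_2|\ge|m_1|/p$. Let $l:=m_3+\dots+m_p$, so that $m_2=-(m_1+l)$ and
$$
\Big(\sum_i\tilde g_{m_i}\Big)^2\le2(\tilde g_{m_1}-\tilde g_{m_1+l})^2+2p\sum_{i\ge3}\tilde g_{m_i}^2 .
$$
Write $\rho:=\sum_{m\in\Z}r_m^2\lesssim1$ and $\Psi(l):=\|\tilde g_{\cdot+l}-\tilde g\|$. The function $\Psi$ is even and subadditive, and $\sum_lr_l^2\Psi(l)^2\lesssim\cE(g)$.

For the first term we use $r_{m_1}^2r_{m_2}^2\lesssim p^{2\beta}k^{-4\beta}$. The sum over $m_1$ is then controlled by $\Psi(l)^2\le p\sum_{i\ge3}\Psi(m_i)^2$. Summing over $m_3,\dots,m_p$ gives a contribution $\lesssim p^{2+2\beta}\rho^{p-3}k^{-4\beta}\cE(g)$.

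In the second term, $\tilde g_{m_i}\neq0$ forces $|m_1|,|m_2|>k/2$, and the sum of $r_{m_1}^2r_{m_2}^2$ over $m_1$ is $\lesssim k^{1-4\beta}$. The contribution is $\lesssim p^2\rho^{p-3}k^{1-6\beta}\|g\|^2$. The steps $l>k$ in the definition of $\cE$ show that $k^{1-2\beta}\|g\|^2\lesssim\cE(g)$.

Altogether $\Sigma_p\lesssim p^{4+2\beta}\rho^{p-3}k^{-4\beta}\cE(g)$. The series in $p$ converges uniformly because $\rho/\sigma^2\lesssim1$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{theo:main}]
We show that $\cR_n\gtrsim k^{1-2\beta}\min\{1,V(k)\}$. The choice $k=\bar K$ then gives \eqref{eq:rate}.

\paragraph{Point 1: The low frequencies fix the shift}
Let $\theta$ and $\theta'$ be two members of our family, and let $\tau\in[0,1]$. Put $b_m:=r_m|1-e^{2\pi\ii m\tau}|$. For $m\in\mathcal W$ we have $b_m\le b_{\lfloor m/2\rfloor}+b_{\lceil m/2\rceil}$. These two indices lie below the window, where $\theta$ and $\theta'$ agree. Hence
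$$
\sum_{m\in\mathcal W}b_m^2\lesssim\sum_{m\le\lceil k/2\rceil}b_m^2\le\|\theta-\theta'\bullet\tau\|^2 .
$$
The triangle inequality on $\mathcal W$ gives $\|\theta-\theta'\|\lesssim d(\theta,\theta')$. Replacing an estimator by a nearest member of the family at most doubles its distance $d$ to the truth. It is therefore enough to bound from below the risk for the loss $\|\hat\theta-\theta\|^2$.

\paragraph{Point 2: Perturbations of small energy}
We claim that for $\gtrsim k$ indices $j\in\mathcal W$ there is a sequence $g$ supported in $\mathcal W$ such that
\begin{equation}\label{eq:cap}
g_j=1,\qquad \cE(g)\lesssim1/D(k).
\end{equation}
If $k<32$ or $\beta<1$, the indicator of $j$ works. Otherwise let $H$ be the largest dyadic integer not exceeding $k/8$, and consider the tents $t_h(m):=(1-|m-j|/h)_+$ for $h\le H$. They are supported in $\mathcal W$ for at least $k/4$ values of $j$, and
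$$
\|t_h(\cdot+l)-t_h\|^2\lesssim\min\{h,\ l^2/h\}.
$$
If $\beta>1$, take $g=t_H$. Then $\cE(g)\lesssim k^{-1}\sum_{l\le k}l^{2-2\beta}+k^{2-2\beta}\lesssim1/D(k)$.

If $\beta=1$, let $t$ be the sum of the $t_h$ over the dyadic $h\le H$. The triangle inequality gives $\|t(\cdot+l)-t\|^2\lesssim\min\{l,k\}$, so $\cE(t)\lesssim\log k$. Since $t(j)\asymp\log k$, the sequence $g=t/t(j)$ satisfies \eqref{eq:cap}.

\paragraph{Point 3: Rotation of the prior}
Draw the $\phi_m$, $m\in\mathcal W$, independently and uniformly on $[0,2\pi]$. Fix $j$ and $g$ as in \eqref{eq:cap}, and let $0<a\le1$. Let $\mathbb Q_0$ be the joint law of $\phi$ and of a sample from $\PP_{\theta^\phi}$. Let $\mathbb Q_1$ be the joint law of $\phi$ and of a sample from $\PP_{\theta^{\phi+ag}}$. Lemma \ref{lem:KL} gives
$$
d_{KL}(\mathbb Q_0,\mathbb Q_1)\lesssim n\sigma^{-6}k^{-4\beta}a^2/D(k)=a^2/V(k).
$$
Choose $a^2=c\min\{1,V(k)\}$, with $c$ so small that $d_{TV}(\mathbb Q_0,\mathbb Q_1)\le1/2$. The prior is invariant under the rotation $\phi\mapsto\phi+ag$. The Bayes risk of any estimator of the $j$-th coefficient can thus be written in two ways:
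$$
\EE_{\mathbb Q_0}|\hat\theta_j-r_je^{\ii\phi_j}|^2=\EE_{\mathbb Q_1}|\hat\theta_j-r_je^{\ii(\phi_j+a)}|^2 .
$$
The two integrands add up to at least $r_j^2|1-e^{\ii a}|^2/2$. The common value is therefore at least $r_j^2|1-e^{\ii a}|^2/8\gtrsim k^{-2\beta}a^2$. Summing over the $\gtrsim k$ admissible indices $j$ ends the proof.
\end{proof}

\section{Concluding remarks}

For a fixed or large noise level, the minimax risk of MRA is now known for every square-summable power law, and the second and third moments suffice to attain it. Together with \cite{DFZ}, this leaves only the exponent $\beta=1/2$ untreated in high noise.

Our constants depend on $\sigma_0$, so the results do not describe the regime $\sigma\to0$, where the low frequencies of each curve can be aligned. At $\beta=1$ and $\beta=3/2$ the estimator goes through Lemma \ref{lem:transfer}, and we have not shown that it can be computed efficiently. Finally, all our estimators use $\beta$ and $a_\pm$, and adaptation remains to be studied.

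\appendix

\section{From bounded covariance to Gaussian noise}\label{app}

The estimator below is built from the classical unbiased Poisson estimator of an exponential \cite{BK}. The comparison of variances is an instance of the Fock space isometry for Poisson processes \cite{LP}, and we check it directly.

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
The assumption implies $\|b\|^2\le v$. All the laws $\mathcal N(b,s^2I)$ with such a mean are bounded above by a single finite measure. We can thus find a smooth compactly supported $F_0$ such that $\EE\|(F-F_0)(b+sZ)\|^2\le\eta/2$ for all these $b$. Write $F_0(x)=\int e^{\ii\langle z,x\rangle}\hat F(z)\,dz$, where $\hat F$ is integrable.

Extend the sample to an infinite sequence. Let $\nu$ be an independent Poisson variable with mean $\lambda:=n/2$, and set
$$
T_0:=\int\hat F(z)\,e^{-s^2\|z\|^2/2}\,\Pi_z\,dz,\qquad \Pi_z:=\prod_{i\le\nu}\Big(1+\frac{\ii\langle z,X^i\rangle}{\lambda}\Big).
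$$
Let $\Sigma$ be the matrix of second moments of $X^1$ divided by $\lambda$, so that $0\preceq\Sigma\preceq s^2I$. The Poisson generating function gives
$$
\EE\Pi_z=e^{\ii\langle z,b\rangle},\qquad \EE[\Pi_z\bar\Pi_{z'}]=e^{\ii\langle z-z',b\rangle}e^{\langle z,\Sigma z'\rangle}.
$$
In particular $\|e^{-s^2\|z\|^2/2}\Pi_z\|_2\le1$, which justifies Fubini's theorem. The variables $e^{s^2\|z\|^2/2}e^{\ii\langle z,b+sZ\rangle}$ satisfy the same two identities with $s^2I$ in place of $\Sigma$. Hence $\EE T_0=\EE F_0(b+sZ)$. Moreover, the kernel
$$
e^{s^2\langle z,z'\rangle}-e^{\langle z,\Sigma z'\rangle}=e^{\langle z,\Sigma z'\rangle}\big(e^{\langle z,(s^2I-\Sigma)z'\rangle}-1\big)
$$
is positive semidefinite by Schur's product theorem, so $\EE\|T_0\|^2\le\EE\|F_0(b+sZ)\|^2$. It follows that
$$
\EE\|T_0-t\|^2\le\EE\|F_0(b+sZ)-t\|^2\le2\,\EE\|F(b+sZ)-t\|^2+\eta .
$$
The variable $T_0\mathbf 1_{\nu\le n}$ uses only $n$ observations, and $\PP(\nu>n)\le2/n$ by Chebyshev's inequality. We take for $T$ its average over $\nu$.
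\end{proof}

\begin{thebibliography}{99}
\bibitem{AMMSS} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and N. Srivastava. Group synchronization on grids. \emph{Math. Stat. Learn.} 1, 2018.
\bibitem{ALSS} O. Al-Ghattas, A. Little, D. Sanz-Alonso and M. Sweeney. Functional multi-reference alignment via deconvolution. \emph{SIAM J. Math. Data Sci.}, 2025.
\bibitem{BNR} A. S. Bandeira, J. Niles-Weed and P. Rigollet. Optimal rates of estimation for multi-reference alignment. \emph{Math. Stat. Learn.} 2, 2020.
\bibitem{BBMZS} T. Bendory, N. Boumal, C. Ma, Z. Zhao and A. Singer. Bispectrum inversion with application to multireference alignment. \emph{IEEE Trans. Signal Process.} 66, 2018.
\bibitem{BK} G. Bhanot and A. D. Kennedy. Bosonic lattice gauge theory with noise. \emph{Phys. Lett. B} 157, 1985.
\bibitem{BG10} J. Bigot and S. Gadat. A deconvolution approach to estimation of a common shape in a shifted curves model. \emph{Ann. Statist.} 38, 2010.
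\bibitem{BoG} D. Bontemps and S. Gadat. Bayesian methods in the Shape Invariant Model (II): Identifiability and posterior contraction rates on functional spaces. arXiv preprint, 2013.
\bibitem{DFZ} Z. Dou, Z. Fan and H. H. Zhou. Rates of estimation for high-dimensional multi-reference alignment. \emph{Ann. Statist.} 52, 2024. arXiv:2205.01847.
\bibitem{Dy} F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12, 1969.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LSSY} A. Little, D. Sanz-Alonso, M. Sweeney and R. Yang. Functional multi-target detection via bispectrum inversion. arXiv:2605.31579, 2026.
\bibitem{MW} N. D. Mermin and H. Wagner. Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models. \emph{Phys. Rev. Lett.} 17, 1966.
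\bibitem{PWBRS} A. Perry, J. Weed, A. S. Bandeira, P. Rigollet and A. Singer. The sample complexity of multireference alignment. \emph{SIAM J. Math. Data Sci.} 1, 2019.
\bibitem{RBO} E. Romanov, T. Bendory and O. Ordentlich. Multi-reference alignment in high dimensions: sample complexity and phase transition. \emph{SIAM J. Math. Data Sci.} 3, 2021.
\end{thebibliography}

\end{document}
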